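\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\us}{\underline{s}}
\newcommand{\um}{\underline{m}}
\newcommand{\uf}{\underline{f}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

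\begin{document}
\title{$b$-Functions associated with arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula for the $b$-functions of several variables of all
prehomogeneous vector spaces arising from quivers, wild quivers included.
More generally, the formula holds for all relative invariants of
multiplicity-free weight. It is a product, without denominators, over a
finite set of real roots. The same roots give Igusa's $p$-adic zeta
function, whose poles therefore satisfy the strong monodromy conjecture.
\end{abstract}

\section*{Introduction}

The model for all $b$-functions is Cayley's identity
\begin{equation}\label{eq:Cayley}
 \det(\partial/\partial v)\,\det(v)^{s+1}=(s+1)(s+2)\cdots(s+n)\,\det(v)^{s}
\end{equation}
for square matrices $v$ of size $n$. These matrices are the representations
of the quiver $1\to2$ with dimension vector $(n,n)$, and one may ask for the
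corresponding identity for other quivers.

Sugiyama~\cite{Su} answered this question in type $A$, for one and for
several variables. In his formula the factors of the $b$-function are
attached to the arrows of a lace diagram. L\H{o}rincz~\cite{L1} determined
how $b$-functions change under the reflection functor at a sink or a source.
This gives a recursion which terminates for Dynkin quivers, for
prehomogeneous dimension vectors of extended Dynkin quivers, and in the
preprojective and preinjective cases. He also gave a wild example which the
recursion does not reach. His slice method~\cite{L2} treats some further
families. In this paper we answer the question for all quivers.

The answer involves the root system of the quiver $Q$. Let $\eu{\ }{\ }$ be
the Euler form. To keep the statement short, suppose here that the dimension
vector is $n\tau$, where $\tau$ is a real Schur root, that is, the dimension
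vector of an indecomposable representation without self-extensions. Let
$w_\tau$ be the reflection in $\tau$, and consider the finite set
\begin{equation}\label{eq:Phi}
 \Phi(\tau)=\{\gamma\ ;\ \gamma\text{ is a positive real root},\
 w_\tau\gamma<0,\ \eu{\tau}{\gamma}\le0\}.
\end{equation}

\begin{theorem}[Theorem~\ref{thm:main}, one root and one variable]
Let $f$ be a relative invariant of weight $\sigma$ on the space of
representations of dimension vector $n\tau$. Then
$d_\gamma:=-\sigma(\gamma)\ge0$ for $\gamma\in\Phi(\tau)$ and, up to a
constant factor,
\[
 b_f(s)=\prod_{\gamma\in\Phi(\tau)}\
 \prod_{i=1-n\eu{\tau}{\gamma}}^{n\eu{\gamma}{\tau}}
 (d_\gamma s+i)(d_\gamma s+i+1)\cdots(d_\gamma s+i+d_\gamma-1).
\]
\end{theorem}

For $1\to2$ and $\tau=(1,1)$ we have $\Phi(\tau)=\{(0,1)\}$, and this is
\eqref{eq:Cayley}. Theorem~\ref{thm:main} gives the $b$-function of several
variables for every prehomogeneous dimension vector. It also applies to any
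other dimension vector, provided that the weight is multiplicity-free; this
is the generality in which these $b$-functions are defined in \cite{L1,L2}.
The recursion of \cite{L1} expresses a $b$-function as a quotient, whereas
our product involves no cancellation.

The second result, Theorem~\ref{thm:Igusa}, is a product formula for the
Igusa zeta function of the same polynomials over every $p$-adic field. It
shows that the real parts of the poles are roots of the $b$-function, with
the expected multiplicities. We also obtain the $b$-functions of all quiver
discriminants, and so of the linear free divisors of Buchweitz and
Mond~\cite{BM}. Several of these had been computed in \cite{GS,Se}.

The proof combines three known ideas. The first is the variety of
subrepresentations of Schofield~\cite{S2}, whose relation to determinantal
invariants was studied by Derksen, Schofield and Weyman~\cite{DSW}. We use it
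as a change of variables in a zeta integral. The second is Schofield's
induction on exceptional representations \cite{S1,R}. The third is the
cocycle property of products over inversion sets, as in the formula of
Gindikin and Karpelevich~\cite{GK}.

The paper is organized as follows. Sections~\ref{sec:prel}
and~\ref{sec:rel} collect what we need on roots, $b$-functions and relative
invariants. In Section~\ref{sec:b} we state the formula as an algorithm, and
in Section~\ref{sec:Igusa} we state its $p$-adic counterpart.
Sections~\ref{sec:int} and~\ref{sec:proof} contain the proofs, and end with a
wild example.

\bigskip\noindent
{\bf Notation}. We put $\N=\Z_{\ge0}$ and $[A]_d=A(A+1)\cdots(A+d-1)$ for
$d\in\N$, so that $[A]_0=1$. The space of $a\times b$ matrices is $M(a,b)$.
Representations are finite dimensional and complex, and $\Ext$ means
$\Ext^1$.

\section{Preliminaries}\label{sec:prel}

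Let $Q=(Q_0,Q_1)$ be a finite quiver with $r$ vertices. An arrow $a$ goes
from $t(a)$ to $h(a)$. We assume that $Q$ has no oriented cycles; by
Remark~\ref{rem:MF} this is no restriction. For $\beta\in\N^{Q_0}$, the group
$GL(\beta)=\prod_xGL(\beta_x)$ acts on
\[
 \Rep(\beta)=\bigoplus_{a\in Q_1}M(\beta_{h(a)},\beta_{t(a)})
 \qquad\text{by}\qquad g\cdot V=(g_{h(a)}V_ag_{t(a)}^{-1})_a .
\]
The Euler form on $\Z^{Q_0}$ and its symmetrization are
\[
 \eu{\alpha}{\beta}=\sum_x\alpha_x\beta_x-\sum_a\alpha_{t(a)}\beta_{h(a)},
 \qquad(\alpha,\beta)=\eu{\alpha}{\beta}+\eu{\beta}{\alpha}.
\]
The matrix of the Euler form has determinant $1$.

Let $\varepsilon_x$ be the unit vectors. If $\eu{\tau}{\tau}=1$, put
$w_\tau\gamma=\gamma-(\gamma,\tau)\tau$. The Weyl group $\mathcal W$ is
generated by the $w_x:=w_{\varepsilon_x}$, and the {\it real roots} are the
vectors $w\varepsilon_x$ with $w\in\mathcal W$ (see \cite{Kac}). Each real
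root is positive or negative, and $w_x$ permutes the positive real roots
other than $\varepsilon_x$. For $w\in\mathcal W$, let $\Inv(w)$ be the finite
set of positive real roots $\gamma$ with $w\gamma<0$.

\begin{lemma}\label{lem:inv}
Let $\tau$ be a positive real root.
\begin{enumerate}
\item[(1)] We have $(\gamma,\tau)>0$ for $\gamma\in\Inv(w_\tau)$. The map
$\gamma\mapsto\gamma^*:=(\gamma,\tau)\tau-\gamma$ is an involution of
$\Inv(w_\tau)$ whose only fixed point is $\tau$.
\item[(2)] If $\tau$ is not a unit vector, there is a vertex $x$ with
$d:=(\tau,\varepsilon_x)>0$. For such $x$ and
$\tau'=w_x\tau=\tau-d\varepsilon_x$,
\[
 \Inv(w_\tau)=\{\varepsilon_x,\varepsilon_x^*\}\sqcup w_x\Inv(w_{\tau'}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from $\gamma^*=-w_\tau\gamma$ and
$\gamma+\gamma^*=(\gamma,\tau)\tau$, since proportional positive real roots
are equal.

(2) The vertex $x$ exists because $(\tau,\tau)=2$. The root
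$w_\tau\varepsilon_x=\varepsilon_x-d\tau$ is negative, so $\varepsilon_x$ and
$\varepsilon_x^*$ lie in $\Inv(w_\tau)$. The remaining positive real roots
$\gamma$ are mapped by $w_x$ onto the positive real roots other than
$\varepsilon_x$ and $\varepsilon_x+d\tau'$. These two are exchanged by
$w_{\tau'}$, so they are not in $\Inv(w_{\tau'})$. Finally, for such $\gamma$
we have $w_\tau\gamma\ne\pm\varepsilon_x$, and so
$w_{\tau'}w_x\gamma=w_xw_\tau\gamma$ has the sign of $w_\tau\gamma$.
\end{proof}

A {\it weight} is a homomorphism $\sigma:\Z^{Q_0}\to\Z$. Let
$\SI(\beta)_\sigma$ be the space of polynomials $f$ on $\Rep(\beta)$ such that
\[
 f(g\cdot V)=\prod_x\det(g_x)^{-\sigma(\varepsilon_x)}\,f(V).
\]
Its non-zero elements are the {\it relative invariants} of weight $\sigma$;
if there is one, then $\sigma(\beta)=0$. The space $\SI(\beta)_\sigma$ is
defined over $\Q$. If it is one-dimensional, it therefore has a
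{\it primitive} generator, that is, one with coprime integer coefficients.
This generator is unique up to sign. Products of primitive polynomials are
primitive.

Let $\uf=(f_1,\dots,f_l)$ be relative invariants on $\Rep(\beta)$ of weights
$\sigma_1,\dots,\sigma_l$. Following \cite{L1}, we assume that the sum of the
weights is {\it multiplicity-free}:
\begin{equation}\tag{MF}
 \dim\SI(\beta)_{N(\sigma_1+\dots+\sigma_l)}=1\qquad\text{for all }N\in\N.
\end{equation}
This holds automatically if $\Rep(\beta)$ is prehomogeneous, that is, has a
dense orbit. Put $\uf^{\us}=\prod f_\nu^{s_\nu}$ and
$\sigma_{\us}=\sum s_\nu\sigma_\nu$. Multiplying by a suitable monomial in
$\uf$, we see from (MF) that $\SI(\beta)_{\sigma_{\us}}=\C\uf^{\us}$ for all
$\us\in\N^l$. {\it We always scale the $f_\nu$ to be primitive.}

The action of ${}^tg$ is the transpose of the action of $g$. Hence the
constant coefficient operator $f_\nu(\partial)$ has weight $-\sigma_\nu$, and
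for $\um\in\N^l$ there is a polynomial $b_{\um}(\us)$ with
\[
 \uf^{\um}(\partial)\,\uf^{\us+\um}=b_{\um}(\us)\,\uf^{\us}.
\]
This is the {\it $b$-function of several variables} \cite{Sato,L1}. For $l=1$
and $m=1$ we write it as $b_f(s)$.

For a polynomial $P$ on $\C^N$, put
$\|P\|^2=\pi^{-N}\int|P(v)|^2e^{-|v|^2}dv$. In the corresponding inner
product, $\partial/\partial v_i$ is adjoint to multiplication by $v_i$.
Therefore
\begin{equation}\label{eq:norm}
 \|\uf^{\us+\um}\|^2=b_{\um}(\us)\,\|\uf^{\us}\|^2\qquad(\us,\um\in\N^l).
\end{equation}

\begin{remark}\label{rem:MF}
The trace along an oriented cycle is an invariant. So for an arbitrary finite
quiver, (MF) forces the support of $\beta$ to have no oriented cycles, and
our results apply to this support. Some hypothesis such as (MF) is needed:
every homogeneous polynomial in $N$ variables is a relative invariant for the
quiver with $N$ arrows $1\to2$ and $\beta=(1,1)$.
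\end{remark}

\section{Relative invariants and exceptional sequences}\label{sec:rel}

For $V\in\Rep(\alpha)$ and $W\in\Rep(\beta)$, the linear map
\[
 d_{V,W}:\bigoplus_xM(\beta_x,\alpha_x)\to
 \bigoplus_aM(\beta_{h(a)},\alpha_{t(a)}),\qquad
 \psi\mapsto(\psi_{h(a)}V_a-W_a\psi_{t(a)})_a
\]
has kernel $\Hom(V,W)$ and cokernel $\Ext(V,W)$. We write $V\perp W$ if both
vanish. If $\eu{\alpha}{\beta}=0$, Schofield's determinant \cite{S1}
\[
 c(V,W)=\det d_{V,W}
\]
is a polynomial with integer coefficients. It has weight $-\eu{\cdot}{\beta}$
in $V$ and weight $\eu{\alpha}{\cdot}$ in $W$, and $c(V,W)\neq0$ if and only
if $V\perp W$.

A representation $T$ is {\it exceptional} if $\Hom(T,T)=\C$ and
$\Ext(T,T)=0$. Its dimension vector $\tau$ is then a positive real root
\cite{Kac}, and $T^{n}$ has a dense orbit in $\Rep(n\tau)$. A sequence
$(T_1,\dots,T_k)$ of exceptional representations is an {\it exceptional
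sequence} if $T_i\perp T_j$ for $i<j$. (This is the reverse of the order in
\cite{CB}.) The matrix $(\eu{\tau_i}{\tau_j})$ of their dimension vectors is
unitriangular. By \cite{CB}, every exceptional sequence can be continued to
one of length $r$, whose dimension vectors then form a basis of $\Z^{Q_0}$.

\begin{definition}
An {\it exceptional decomposition} of $\beta$ is an expression
\[
 \beta=n_1\tau_1+\dots+n_k\tau_k\qquad(n_j\in\Z_{>0}),
\]
where the $\tau_j$ are the dimension vectors of an exceptional sequence. It
is {\it adapted} to a weight $\sigma$ if $\sigma(\tau_j)=0$ for all $j$. We
put $\beta_{<j}=\sum_{i<j}n_i\tau_i$, and define $\beta_{\le j}$,
$\beta_{>j}$, $\beta_{\ge j}$ in the same way.
\end{definition}

\begin{lemma}\label{lem:dec}
Under {\rm(MF)}, $\beta$ has an exceptional decomposition adapted to all of
$\sigma_1,\dots,\sigma_l$. If $\Rep(\beta)$ is prehomogeneous, the
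decomposition of the generic representation into indecomposables, suitably
ordered, is one.
\end{lemma}

\begin{proof}
Let $A=\bigoplus T_j^{n_j}$, with pairwise non-isomorphic indecomposables
$T_j$, be a point of $U=\{f_1\cdots f_l\ne0\}$. Scaling the summand
$T_j^{n_j}$ fixes $A$, so $\sigma_\nu(\tau_j)=0$ for all $\nu$ and $j$. If
$A$ has a dense orbit, then $\Ext(A,A)=0$, and the $T_j$ can be ordered into
an exceptional sequence by Happel and Ringel \cite[\S4]{HR}.

In general we use the local quiver, as in \cite{Sh}. Take $A$ in a closed
orbit of the affine variety $U$. By Matsushima's theorem $\Aut(A)$ is
reductive, so the endomorphism algebra of $A$ is semisimple and
$\dim\Hom(T_i,T_j)=\delta_{ij}$. By (MF), the quotient $U/\!/GL(\beta)$ is a
point. By Luna's slice theorem \cite{Lu}, the quotient of the normal space
\[
 \Ext(A,A)=\bigoplus_{i,j}\Ext(T_i,T_j)\otimes M(n_j,n_i)
\]
by $\Aut(A)=\prod GL(n_j)$ also has dimension $0$. Hence the quiver with
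$\dim\Ext(T_i,T_j)$ arrows $i\to j$ has no loops or oriented cycles, and we
can order the $T_j$ so that $\Ext(T_i,T_j)=0$ for $i\le j$.
\end{proof}

\begin{lemma}\label{lem:Schofield}
Let $T$ be exceptional and not simple. There are exceptional representations
$X,Y,A$, each of smaller total dimension than $T$, such that:
\begin{enumerate}
\item[(1)] $(X,Y)$ is an exceptional sequence, and so is $(T,A)$ or $(A,T)$;
\item[(2)] $T$ and $A$ have filtrations with factors isomorphic to $X$ or
$Y$, and both factors occur in $T$;
\item[(3)] the dimension vectors of $T,A$ span the same lattice as those of
$X,Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Schofield's theorem (\cite{S1}; see \cite{R}) gives an exceptional sequence
$(X,Y)$ with $\Hom(Y,X)=0$ and an exact sequence
$0\to X^a\to T\to Y^b\to0$ with $a,b\ge1$. The representations filtered by
$X$ and $Y$ form an exact abelian subcategory, closed under extensions. It is
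equivalent to the category of representations of the quiver with two vertices
and $N=\dim\Ext(Y,X)$ parallel arrows, with $X$ and $Y$ as simple objects.

If $N=1$, then $a=b=1$, and we take $A=X$; here $T\perp A$. If $N\ge2$, the
exceptional objects are the preprojectives $P_0=X,P_1,\dots$ and the
preinjectives $I_0=Y,I_1,\dots$. In each series the dimension vectors
increase, and two consecutive ones form a basis of $\Z^2$. Moreover
$P_i\perp P_{i-1}$ and $I_{i-1}\perp I_i$. We take for $A$ the predecessor of
$T$ in its series.
\end{proof}

\section{$b$-Functions of several variables}\label{sec:b}

Let $\uf$ satisfy (MF). The $b$-function is obtained in three steps.

\medskip\noindent
$1^\circ$. Choose an exceptional decomposition $\beta=\sum_{j=1}^kn_j\tau_j$
adapted to $\sigma_1,\dots,\sigma_l$ (Lemma~\ref{lem:dec}).

\medskip\noindent
$2^\circ$. For each $\tau=\tau_j$, list the set $\Phi(\tau)$ of
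\eqref{eq:Phi}. To do so, reduce $\tau$ to a unit vector by applying
reflections $w_{x_1},w_{x_2},\dots$, each of which lowers a coordinate. The
vertices $x_t$ need not be sinks or sources. By Lemma~\ref{lem:inv},
$\Inv(w_\tau)\setminus\{\tau\}$ consists of the roots
\[
 \gamma_t=w_{x_1}\cdots w_{x_{t-1}}\varepsilon_{x_t}
\]
and their partners $\gamma_t^*$. Keep those with $\eu{\tau}{\gamma}\le0$. We
shall see that exactly one root of each pair is kept.

\medskip\noindent
$3^\circ$. For $\gamma\in\Phi(\tau_j)$, put
\begin{gather*}
 L_\gamma(\us)=-\sigma_1(\gamma)s_1-\dots-\sigma_l(\gamma)s_l,\\
 u_{j,\gamma}=\eu{\gamma}{\beta_{>j}}-\eu{\beta_{\le j}}{\gamma},\qquad
 v_{j,\gamma}=\eu{\gamma}{\beta_{\ge j}}-\eu{\beta_{<j}}{\gamma}.
\end{gather*}
Note that $v_{j,\gamma}-u_{j,\gamma}=n_j(\gamma,\tau_j)>0$. Let $\mathcal I$
be the set of triples $(j,\gamma,i)$ with $1\le j\le k$,
$\gamma\in\Phi(\tau_j)$, $i\in\Z$ and $u_{j,\gamma}<i\le v_{j,\gamma}$.

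\begin{theorem}\label{thm:main}
For every $(j,\gamma,i)\in\mathcal I$, the coefficients of $L_\gamma$ are
non-negative and $i\ge1$. For all $\um\in\N^l$,
\[
 b_{\um}(\us)=\prod_{(j,\gamma,i)\in\mathcal I}
 [\,L_\gamma(\us)+i\,]_{L_\gamma(\um)}.
\]
\end{theorem}

We prove this in Section~\ref{sec:proof}. First we compare it with the known
cases.

\begin{example}
Let $Q$ be of type $A$, so that each $\tau_j$ is an interval. An arrow inside
$\tau_j$ cuts it into two pieces $\gamma,\gamma^*$, and the piece containing
the head lies in $\Phi(\tau_j)$. Since $(\gamma,\tau_j)=1$, for the generic
decomposition the set $\mathcal I$ is in bijection with the arrows of the
complete lace diagram of \cite{Su}.

Take $1\to2\to3\to4\to5$ and $\beta=(2,5,6,6,2)=2[1,5]+3[2,4]+[3,4]$. Let
$f_1$ be the determinant of the map $3\to4$, and $f_2$ that of the composite
map $1\to5$. Step $3^\circ$ gives
\[
\begin{array}{c|cccc|cc|c}
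 j&\multicolumn{4}{c|}{1}&\multicolumn{2}{c|}{2}&3\\ \hline
 \gamma&[2,5]&[3,5]&[4,5]&[5,5]&[3,4]&[4,4]&[4,4]\\
 L_\gamma&s_2&s_2&s_1+s_2&s_2&0&s_1&s_1\\
 i&4,5&5,6&5,6&1,2&2,3,4&2,3,4&1
\end{array}
\]
The column with $L_\gamma=0$ contributes $1$. The other columns give the
twelve factors found for this example in \cite[\S5]{Su}.
\end{example}

Now let $\tau$ be the dimension vector of an exceptional representation. The
{\it discriminant} $\Delta(V)$ is the determinant of the map
$\mathfrak{gl}(\tau)/\C\to\Rep(\tau)$ induced by $d_{V,V}$. It has weight
$\eu{\tau}{\cdot}-\eu{\cdot}{\tau}$, and when it is reduced it defines a
linear free divisor \cite{BM}. Theorem~\ref{thm:main} gives the following.

\begin{corollary}
Put $u_\gamma=-\eu{\tau}{\gamma}$ and $v_\gamma=\eu{\gamma}{\tau}$. Up to a
constant factor,
\[
 b_\Delta(s)=\prod_{\gamma\in\Phi(\tau)}\ \prod_{i=u_\gamma+1}^{v_\gamma}
 [\,(u_\gamma+v_\gamma)s+i\,]_{u_\gamma+v_\gamma}.
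\]
\end{corollary}

The symmetry of the roots about $-1$, proved by Granger and
Schulze~\cite{GS}, is seen here to hold for each $\gamma$ separately. For
three lines in a plane (type $D_4$) one finds $(s+1)^3[3s+2]_3$.

\section{Igusa zeta functions}\label{sec:Igusa}

We keep the notation of Section~\ref{sec:b}. Let $K$ be a finite extension of
$\Q_p$, with ring of integers $\mathcal O$ and residue field of $q$ elements.
We normalize $|\ |_K$ so that a uniformizer has absolute value $q^{-1}$, and
the Haar measure so that $\mathcal O$ has volume $1$.

\begin{theorem}\label{thm:Igusa}
For every such $K$, and for $\operatorname{Re}s_1,\dots,\operatorname{Re}s_l\ge0$,
\[
 Z_K(\us):=\int_{\Rep(\beta)(\mathcal O)}\ \prod_{\nu=1}^l|f_\nu(V)|_K^{s_\nu}\,dV
 =\prod_{(j,\gamma,i)\in\mathcal I}\frac{1-q^{-i}}{1-q^{-L_\gamma(\us)-i}}.
\]
\end{theorem}

This is also proved in Section~\ref{sec:proof}. To compare the poles with
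Bernstein--Sato ideals we use the next lemma, in which $\mathcal D$ is the
Weyl algebra of $\Rep(\beta)$. For one variable it is due to
Gyoja~\cite[Corollary~2.5.10]{Gy}.

\begin{lemma}
The ideal of all $b\in\C[\us]$ with
$b(\us)\uf^{\us}\in\mathcal D[\us]\,\uf^{\us+\um}$ is generated by
$b_{\um}(\us)$.
\end{lemma}

\begin{proof}
Suppose that $P(\us)\uf^{\us+\um}=b(\us)\uf^{\us}$. Projecting onto an
isotypic component for $GL(\beta)$, we may assume that $P(\us)$ has weight
$-\sigma_{\um}$. For $\us\in\N^l$, its adjoint $P(\us)^\dagger\in\mathcal D$
has weight $\sigma_{\um}$, because the unitary subgroup of $GL(\beta)$
preserves the inner product. By (MF),
$P(\us)^\dagger\uf^{\us}=e(\us)\uf^{\us+\um}$ for a scalar $e(\us)$.
Evaluating at a point where no $f_\nu$ vanishes shows that $e$ is a
polynomial. Taking the inner product of the first equation with $\uf^{\us}$
gives
\[
 b(\us)\,\|\uf^{\us}\|^2=\overline{e(\us)}\,\|\uf^{\us+\um}\|^2
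 \qquad(\us\in\N^l).
\]
By \eqref{eq:norm}, $b_{\um}$ divides $b$.
\end{proof}

\begin{corollary}
The product of the forms $L_\gamma(\us)+i$, over all
$(j,\gamma,i)\in\mathcal I$ with $L_\gamma\ne0$, divides the generator
$b_{(1,\dots,1)}(\us)$ of the Bernstein--Sato ideal of $\uf$. In particular,
let $l=1$ and let $s_0$ be a pole of $Z_K(s)$ of order $N$. Then
$\operatorname{Re}s_0$ is a root of the Bernstein--Sato polynomial of $f_1$,
of multiplicity at least $N$.
\end{corollary}

\begin{proof}
If $L_\gamma\ne0$, then $L_\gamma(1,\dots,1)\ge1$. Now compare
Theorems~\ref{thm:main} and~\ref{thm:Igusa}.
\end{proof}

This is the assertion of Igusa's strong monodromy conjecture for $Z_K$, with
no prime excluded. See \cite{Ig}, and \cite{Bu} for conjectures in several
variables.

\section{Calculation of zeta integrals}\label{sec:int}

From now on $K$ is either $\C$ or a finite extension of $\Q_p$. We use the
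following notation, where $\varphi$ is a function on any space $K^N$.
\[
\begin{array}{c|cccc}
 K&|z|_K&\varphi(v)&\text{compact subgroup}&\zeta(s)\\ \hline
 \C&z\bar z&e^{-|v|^2}&U(n)&\Gamma(s)\\
 p\text{-adic}&\text{as above}&\mathbf 1_{\mathcal O^N}(v)&GL(n,\mathcal O)&(1-q^{-s})^{-1}
\end{array}
\]
Haar measures are normalized by $\int\varphi=1$. For a polynomial $f$ over
$\Z$, put $I(f)=\int|f|_K\,\varphi$. If $K=\C$, then $I(f)=\|f\|^2$. Define
$G:\Z\to\R_{>0}$ by
\[
 G(n)=\zeta(1)\zeta(2)\cdots\zeta(n),\qquad G(-n)=G(n)^{-1}\qquad(n\in\N).
\]
We recall the classical formula (see \cite{Ig})
\begin{equation}\label{eq:det}
 \int_{M(a,a)}|\det A|_K^{\,b}\,\varphi(A)\,dA=\frac{G(a+b)}{G(a)G(b)}
 \qquad(a,b\in\N).
\end{equation}
If $\SI(\beta)_\sigma$ is one-dimensional with primitive generator $f$, we put
\[
 F(\beta,\sigma)=I(f)\prod_xG(\beta_x).
\]

\begin{lemma}\label{lem:key}
Let $T$ be exceptional of dimension vector $\tau$, and $\alpha=n\tau$ with
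$n\ge1$. Let $\beta$ be the dimension vector of some $W_0$ with
$T\perp W_0$. Suppose that $\sigma(\alpha)=0$ and
$\SI(\alpha+\beta)_\sigma\ne0$, and put
\[
 \sigma'=\sigma-\eu{\cdot}{\beta},\qquad\sigma''=\sigma+\eu{\alpha}{\cdot}.
\]
Then $\SI(\alpha+\beta)_\sigma$ embeds in
$\SI(\alpha)_{\sigma'}\otimes\SI(\beta)_{\sigma''}$. If
$\dim\SI(\beta)_{\sigma''}=1$, all three spaces are one-dimensional and
\[
 F(\alpha+\beta,\sigma)=F(\alpha,\sigma')\,F(\beta,\sigma'').
\]
\end{lemma}

\begin{proof}
{\bf Step (I).} We first construct a change of variables. Let
$E=\Rep(\alpha+\beta)$ and $\mathfrak n=\bigoplus_xM(\beta_x,\alpha_x)$. Let
$E'\subset E$ be the subspace of points $z$ of the form below, and for
$\psi\in\mathfrak n$ define $g_\psi\in GL(\alpha+\beta)$ as shown:
\[
 z_a=\begin{pmatrix}V_a&B_a\\0&W_a\end{pmatrix}\quad
 (V\in\Rep(\alpha),\ W\in\Rep(\beta)),\qquad
 (g_\psi)_x=\begin{pmatrix}1&0\\ \psi_x&1\end{pmatrix}.
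\]
We have $\eu{\alpha}{\beta}=0$, and $c(z):=c(V,W)$ is a non-zero polynomial.
Consider the map between spaces of equal dimension
\[
 \Theta:\mathfrak n\times E'\to E,\qquad(\psi,z)\mapsto g_\psi\cdot z .
\]
The infinitesimal action on $z$ induces the map
$d_{V,W}:\mathfrak n\to E/E'$. Since $g_{\psi+\psi'}=g_\psi g_{\psi'}$ and
$g_\psi$ is unipotent, the Jacobian of $\Theta$ is $\pm c(z)$.

Consider the dense open set where $V\cong T^n$ and $c(z)\ne0$. There the graph
of $\psi$ is a subrepresentation of $R=\Theta(\psi,z)$ isomorphic to $T^n$,
with quotient $W$, and $\Hom(T,W)=0$. So this graph is the sum of the images
of all maps $T\to R$. Thus $R$ determines $\psi$, and then $z$. It follows
that $\Theta$ is birational. As $\Theta$ is defined over $\Q$, it is a
bijection on $K$-points outside sets of measure zero.

Let $0\ne f\in\SI(\alpha+\beta)_\sigma$. The element
$\operatorname{diag}(t\cdot1_\alpha,1_\beta)$ multiplies $B$ by $t$, and it
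preserves $f$ because $\sigma(\alpha)=0$. Hence $f(z)=f(V\oplus W)$. This
polynomial is non-zero, since $\Theta$ is dominant. Therefore
\[
 f\longmapsto\tilde f(V,W):=f(V\oplus W)\,c(V,W)
\]
is the required embedding. The space $\Rep(\alpha)$ is prehomogeneous, so
$\dim\SI(\alpha)_{\sigma'}=1$. Suppose from now on that
$\dim\SI(\beta)_{\sigma''}=1$, and let $f,f',f''$ be primitive generators of
the three spaces. Then $\tilde f=\kappa f'(V)f''(W)$ for a non-zero integer
$\kappa$.

\medskip\noindent
{\bf Step (II).} By Step (I),
\[
 I(f)=\int_{\mathfrak n}\int_{E'}(|f|_K\varphi)(g_\psi\cdot z)\,|c(z)|_K\,dz\,d\psi .
\]
By the Iwasawa decomposition, $g_\psi$ is an element of the compact subgroup
times a block upper triangular element $y$. Let $y'_x,y''_x$ be the diagonal
blocks of $y_x$; then $|\det y'_x\det y''_x|_K=1$. The function
$|f|_K\varphi$ is invariant under the compact subgroup, so we may replace
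$g_\psi$ by $y$.

Identify $\mathfrak n$ with the quotient of $\mathfrak{gl}(\alpha+\beta)$ by
the block upper triangular matrices. By the description of $d_{V,W}$ in
Step (I),
\[
 c(y\cdot z)=\det(y\,|\,E/E')\,\det(y\,|\,\mathfrak n)^{-1}\,c(z).
\]
Also $|\det(y\,|\,E)|_K=1$. Taking $y\cdot z$ as the new variable, we find
that the inner integral equals $|\det(y\,|\,\mathfrak n)|_K\,I(\tilde f)$.
Hence
\[
 I(f)=I(\tilde f)\prod_xJ_x,\qquad
 J_x=\int_{M(\beta_x,\alpha_x)}|\det y'_x|_K^{-\alpha_x-\beta_x}\,d\psi_x .
\]
To find $J_x$, put $a=\alpha_x$ and $b=\beta_x$. Write a general element of
$M(a+b,a)$ as $\binom{A}{\psi_xA}=(g_\psi)_x\binom{A}{0}$. The Jacobian of
this substitution is $\det(A)^b$, so \eqref{eq:det} gives
\[
 1=\int_{M(a+b,a)}\varphi
 =\iint\varphi(y'_xA)\,|\det A|_K^{\,b}\,dA\,d\psi_x
 =J_x\,\frac{G(a+b)}{G(a)G(b)}.
\]
We conclude that, for every $K$,
\begin{equation}\label{eq:kappa}
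 F(\alpha+\beta,\sigma)=|\kappa|_K\,F(\alpha,\sigma')\,F(\beta,\sigma'').
\end{equation}

\medskip\noindent
{\bf Step (III).} Fix a prime $p$, and let $K$ run through the unramified
extensions of $\Q_p$, so that $q\to\infty$. A primitive polynomial of degree
$d$ takes unit values on $\mathcal O^N$ outside a set of measure at most
$d/q$. Also $G(a)\to1$ for each $a$. So the three values of $F$ in
\eqref{eq:kappa} tend to $1$, and $p$ does not divide $\kappa$. This holds
for all $p$, so $\kappa=\pm1$.
\end{proof}

Given an exceptional decomposition $\beta=\sum n_j\tau_j$ adapted to
$\sigma$, put
\begin{equation}\label{eq:shift}
 \sigma^{(j)}=\sigma+\eu{\beta_{<j}}{\cdot}-\eu{\cdot}{\beta_{>j}}.
\end{equation}

\begin{lemma}\label{lem:Fprod}
If $\SI(\beta)_\sigma\ne0$, then this space and all the spaces
$\SI(n_j\tau_j)_{\sigma^{(j)}}$ are one-dimensional, and
\[
 F(\beta,\sigma)=\prod_{j=1}^kF(n_j\tau_j,\sigma^{(j)}).
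\]
\end{lemma}

\begin{proof}
For $k=1$ this holds because $\Rep(\beta)$ is prehomogeneous. For $k>1$,
apply Lemma~\ref{lem:key} to $n_1\tau_1$ and $\beta_{>1}$. Then
$\sigma'=\sigma^{(1)}$, and $\SI(\beta_{>1})_{\sigma''}\neq0$. The
decomposition $\sum_{j>1}n_j\tau_j$ is adapted to $\sigma''$, and the weights
\eqref{eq:shift} formed from it are $\sigma^{(2)},\dots,\sigma^{(k)}$. The
lemma follows by induction on $k$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:Igusa}}\label{sec:proof}

We first introduce a product over roots which obeys the same rule as $F$. The
Weyl group acts on weights by $(w\lambda)(\gamma)=\lambda(w^{-1}\gamma)$. For
$w\in\mathcal W$ and a weight $\lambda$, put
\[
 H(w,\lambda)=\prod_{\gamma\in\Inv(w)}G(\lambda(\gamma)).
\]

\begin{lemma}\label{lem:Hprod}
Let $\beta=\sum n_j\tau_j$ be an exceptional decomposition adapted to
$\sigma$, and let $w=w_{\tau_k}\cdots w_{\tau_1}$. Then
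\[
 H(w,\eu{\cdot}{\beta}-\sigma)
 =\prod_{j=1}^kH(w_{\tau_j},\eu{\cdot}{n_j\tau_j}-\sigma^{(j)}).
\]
Moreover, $w$ depends only on the lattice $\Lambda=\sum\Z\tau_j$.
\end{lemma}

\begin{proof}
Let $\theta(\gamma)$ be $1$ for negative and $0$ for positive real roots.
Since $G(-n)=G(n)^{-1}$, the number
$G(\lambda(\gamma))^{\theta(w\gamma)-\theta(\gamma)}$ depends only on the
pair $\pm\gamma$. For any $w\in\mathcal W$, its product over all pairs is
$H(w,\lambda)$. Adding exponents, we get
\begin{equation}\label{eq:cocycle}
 H(w'w'',\lambda)=H(w',w''\lambda)\,H(w'',\lambda)\qquad(w',w''\in\mathcal W).
\end{equation}
For $1\le j\le k+1$, put
$\lambda_j=\eu{\cdot}{\beta_{\ge j}}-\eu{\beta_{<j}}{\cdot}-\sigma$. For
$j\le k$ we have $\lambda_j=\eu{\cdot}{n_j\tau_j}-\sigma^{(j)}$ and
$\lambda_j(\tau_j)=n_j$. Hence
\[
 w_{\tau_j}\lambda_j=\lambda_j-n_j(\,\cdot\,,\tau_j)=\lambda_{j+1},
\]
and the formula follows from \eqref{eq:cocycle}.

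The last calculation is valid for arbitrary integers $n_j$. It shows that $w$
maps $\eu{\cdot}{\delta}-\rho$ to $-\eu{\delta}{\cdot}-\rho$ whenever
$\delta\in\Lambda$ and the weight $\rho$ vanishes on $\Lambda$. Every weight
has the form $\eu{\cdot}{\delta}-\rho$, because the Euler form is unimodular
on $\Lambda$. So $\Lambda$ determines $w$.
\end{proof}

\begin{proposition}\label{prop:one}
Let $T$ be exceptional of dimension vector $\tau$, let $n\ge1$, and suppose
that $\SI(n\tau)_\sigma\ne0$.
\begin{enumerate}
\item[(a)] For every $K$, we have
$F(n\tau,\sigma)=H(w_\tau,\eu{\cdot}{n\tau}-\sigma)$.
\item[(b)] The set $\Phi(\tau)$ consists of exactly one root from each pair
$\{\gamma,\gamma^*\}$ in $\Inv(w_\tau)\setminus\{\tau\}$, and
$\sigma(\gamma)\le0$ for all $\gamma\in\Phi(\tau)$.
\item[(c)] For every $K$,
\[
 F(n\tau,\sigma)=G(n)\prod_{\gamma\in\Phi(\tau)}\
 \prod_{i=1-n\eu{\tau}{\gamma}}^{n\eu{\gamma}{\tau}}\zeta(i-\sigma(\gamma)).
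\]
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the total dimension of $T$, for all quivers at once. If
$T$ is simple, then $\Inv(w_\tau)=\{\tau\}$, the set $\Phi(\tau)$ is empty,
and all the expressions in (a) and (c) equal $G(n)$.

Let $T$ be non-simple. By Lemma~\ref{lem:inv}(2), the set $\Inv(w_\tau)$ can
be computed in the full subquiver on the support of $\tau$. So we may assume
that $\tau_x>0$ for all $x$. Let $\tau^\perp$ be the lattice of weights
vanishing on $\tau$. We first prove (a) on an open cone in $\tau^\perp$, and
then extend it to all the weights in the statement.

\medskip\noindent
{\bf Step (I).} Take $X,Y,A$ as in Lemma~\ref{lem:Schofield}, with dimension
vectors $\xi,\eta,\alpha$. Continue $(X,Y)$ to an exceptional sequence
$(X,Y,D_2,\dots,D_{r-1})$, and let $\delta_i$ be the dimension vector of
$D_i$. Put $\rho_i=-\eu{\cdot}{\delta_i}$ for $2\le i\le r-1$. By
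unimodularity and unitriangularity, these form a basis of the lattice of
weights vanishing on $\Z\xi+\Z\eta=\Z\tau+\Z\alpha$. Put
\[
 \rho_1=-\eu{\cdot}{\alpha}\quad\text{if }T\perp A,\qquad
 \rho_1=\eu{\alpha}{\cdot}\quad\text{otherwise}.
\]
Then $\rho_1(\tau)=0$ and $\rho_1(\alpha)=\pm1$. So
$\rho_1,\dots,\rho_{r-1}$ is a basis of $\tau^\perp$.

Let $\sigma=\sum e_i\rho_i$ with positive integers $e_i$, and put
\[
 \beta=n\tau+e_1\alpha,\qquad\sigma^\circ=\sigma-e_1\rho_1,\qquad
 D=\bigoplus_{i\ge2}D_i^{e_i}.
\]
By Lemma~\ref{lem:Schofield}(2), $(T^n\oplus A^{e_1})\perp D$. So
$c(\,\cdot\,,D)$ is a non-zero element of $\SI(\beta)_{\sigma^\circ}$. The
vector $\beta$ has two exceptional decompositions adapted to $\sigma^\circ$,
one into $\tau,\alpha$ and one into $\xi,\eta$. In the first, the weight
\eqref{eq:shift} attached to $n\tau$ is $\sigma^\circ+e_1\rho_1=\sigma$.

By Lemma~\ref{lem:Fprod}, we have $\SI(n\tau)_\sigma\ne0$, and the product of
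the two factors $F$ is the same for both decompositions. By
Lemma~\ref{lem:Hprod} and Lemma~\ref{lem:Schofield}(3), so is the product of
the two factors $H$. By induction, the factors $F$ and $H$ agree for $A$, $X$
and $Y$. Hence they agree for $T$. This proves (a) at all lattice points of
the open cone $\mathcal C=\sum\R_{>0}\,\rho_i$.

\medskip\noindent
{\bf Step (II).} For the rest of this proof, let $\uf=(f_1,\dots,f_l)$ be the
fundamental relative invariants of the prehomogeneous space $\Rep(n\tau)$.
Their weights are linearly independent, and every relative invariant is a
constant times a monomial in $\uf$ \cite[Chapter~2]{Ki}. By Step (I) their
weights generate $\tau^\perp$. So $l=r-1$, and $\us\mapsto\sigma_{\us}$
identifies $\Z^l$ with $\tau^\perp$. The weights in the statement correspond
to $\N^l$, which contains the lattice points of $\mathcal C$.

For $\gamma\in\Inv(w_\tau)\setminus\{\tau\}$, put
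\[
 L_\gamma(\us)=-\sigma_{\us}(\gamma),\qquad
 u_\gamma=-n\eu{\tau}{\gamma},\qquad v_\gamma=n\eu{\gamma}{\tau}.
\]
Then $u_\gamma<v_\gamma$ and $L_{\gamma^*}=-L_\gamma$. Also $L_\gamma\ne0$,
since $\gamma$ is not proportional to $\tau$. Choose $\us^\circ\in\mathcal C$
at which no $L_\gamma$ vanishes, and put
$\Psi=\{\gamma\ ;\ L_\gamma(\us^\circ)>0\}$. This set contains one root of
each pair $\{\gamma,\gamma^*\}$. The weight
$\lambda=\eu{\cdot}{n\tau}-\sigma_{\us}$ satisfies
\[
 \lambda(\tau)=n,\qquad\lambda(\gamma)=L_\gamma(\us)+v_\gamma,\qquad
 \lambda(\gamma^*)=-(L_\gamma(\us)+u_\gamma).
\]
Therefore, if $L_\gamma(\us)+u_\gamma\ge0$ for all $\gamma\in\Psi$, then
\begin{equation}\label{eq:H}
 H(w_\tau,\lambda)=G(n)\prod_{\gamma\in\Psi}\
 \prod_{i=u_\gamma+1}^{v_\gamma}\zeta(L_\gamma(\us)+i).
\end{equation}
Let $\Omega$ be the set of lattice points of $\mathcal C$ satisfying these
inequalities. It contains all lattice points in some translate of the
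non-empty open cone
$\mathcal C'=\{\us\in\mathcal C\ ;\ L_\gamma(\us)>0\text{ for }\gamma\in\Psi\}$.
By Step (I), for $\us\in\Omega$ we have
\begin{equation}\label{eq:I}
 I(\uf^{\us})=\frac{G(n)}{\prod_xG(n\tau_x)}\prod_{\gamma\in\Psi}\
 \prod_{i=u_\gamma+1}^{v_\gamma}\zeta(L_\gamma(\us)+i).
\end{equation}

\medskip\noindent
{\bf Step (III).} Let $K=\C$ and $\um\in\N^l$. The set of $\us$ with
$\us,\us+\um\in\Omega$ is Zariski dense. So \eqref{eq:norm} and \eqref{eq:I}
give the identity of rational functions
\begin{equation}\label{eq:b}
 b_{\um}(\us)=\prod_{\gamma\in\Psi}\ \prod_{i=u_\gamma+1}^{v_\gamma}
 \frac{\Gamma(L_\gamma(\us)+L_\gamma(\um)+i)}{\Gamma(L_\gamma(\us)+i)}.
\end{equation}
Suppose that $L_\gamma(\um)<0$ for some $\gamma\in\Psi$. Then a factor
$L_\gamma(\us)+\text{const}$ occurs in a denominator. Since $b_{\um}$ is a
polynomial, it must cancel against a factor $L_{\gamma'}(\us)+\text{const}$
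with $\gamma'\in\Psi$ and $L_{\gamma'}(\um)>0$. Then $L_{\gamma'}$ is a
negative multiple of $L_\gamma$. This is impossible, as both are positive at
$\us^\circ$. Hence $L_\gamma$ has non-negative coefficients for all
$\gamma\in\Psi$.

Putting $\us=0$ in \eqref{eq:b}, we now obtain
\begin{equation}\label{eq:pos}
 0<I(\uf^{\um})=b_{\um}(0)=\prod_{\gamma\in\Psi}\
 \prod_{i=u_\gamma+1}^{v_\gamma}[\,i\,]_{L_\gamma(\um)}\qquad(\um\in\N^l).
\end{equation}
If some $u_\gamma$ were negative, the factor $[u_\gamma+1]_{L_\gamma(\um)}$
would vanish for $\um=(N,\dots,N)$ with $N$ large. So $u_\gamma\ge0$ for
$\gamma\in\Psi$, that is, $\Psi\subset\Phi(\tau)$. On the other hand
$\eu{\tau}{\gamma^*}=v_\gamma/n>0$ for $\gamma\in\Psi$, and
$\eu{\tau}{\tau}=1$. Hence $\Psi=\Phi(\tau)$, and (b) is proved.

It follows that \eqref{eq:H} holds on all of $\N^l$. To prove (a) and (c), it
remains to extend \eqref{eq:I} from $\Omega$ to $\N^l$. For $K=\C$, the ratio
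of its two sides is constant on $\N^l$ by \eqref{eq:pos}, and it equals $1$
on $\Omega$.

\medskip\noindent
{\bf Step (IV).} Let $K$ be $p$-adic. Both sides of \eqref{eq:I} are power
series in $t_\nu=q^{-s_\nu}$ which converge absolutely for $|t_\nu|\le1$. On
the left, the coefficient of $\underline t^{\underline d}$ is the measure of
the set of integral points where each $f_\nu$ has valuation $d_\nu$. On the
right, we use that $i\ge1$ and that $L_\gamma$ has non-negative coefficients.
Let $\sum a_{\underline d}\,\underline t^{\underline d}$ be the difference of
the two series.

Choose linearly independent lattice points
$\underline y_1,\dots,\underline y_l$ of $\mathcal C'$, and
$\underline y_0\in\Omega$. These points lie in $\N^l$, and
$\underline y_0+\sum\N\,\underline y_\nu\subset\Omega$. Hence the power series
\[
 \sum_{\underline d}a_{\underline d}\,q^{-\underline d\cdot\underline y_0}\,
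 z_1^{\underline d\cdot\underline y_1}\cdots z_l^{\underline d\cdot\underline y_l}
\]
vanishes whenever all $z_\nu$ lie in $\{1,q^{-1},q^{-2},\dots\}$. By the
identity theorem, applied to one variable at a time, it is zero. Distinct
$\underline d$ give distinct monomials, so all $a_{\underline d}$ vanish.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:Igusa}]
We return to the notation of Section~\ref{sec:b}. Let $\us\in\N^l$ and
$\sigma=\sigma_{\us}$. By Lemma~\ref{lem:Fprod},
Proposition~\ref{prop:one} applies to each pair $(n_j\tau_j,\sigma^{(j)})$.
For $\gamma\in\Phi(\tau_j)$ we have
\begin{align*}
 L_\gamma(\us)+u_{j,\gamma}&=-\sigma^{(j)}(\gamma)-n_j\eu{\tau_j}{\gamma},\\
 L_\gamma(\us)+v_{j,\gamma}&=-\sigma^{(j)}(\gamma)+n_j\eu{\gamma}{\tau_j}.
\end{align*}
By part (b) of the proposition, the first quantity is non-negative for all
$\us\in\N^l$. So $u_{j,\gamma}\ge0$, and the coefficients of $L_\gamma$ are
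non-negative. By Lemma~\ref{lem:Fprod} and part (c),
\[
 F(\beta,\sigma_{\us})=\prod_jG(n_j)\prod_{(j,\gamma,i)\in\mathcal I}
 \zeta(L_\gamma(\us)+i).
\]
Dividing by the same identity for $\us=0$, we get
\[
 I(\uf^{\us})=\prod_{(j,\gamma,i)\in\mathcal I}
 \frac{\zeta(L_\gamma(\us)+i)}{\zeta(i)}\qquad(\us\in\N^l).
\]
For $K=\C$, this and \eqref{eq:norm} give the formula of
Theorem~\ref{thm:main} at all points of $\N^l$, and hence as an identity of
polynomials. For $p$-adic $K$, it is Theorem~\ref{thm:Igusa} for
$\us\in\N^l$. Both sides of that theorem are power series in the
$q^{-s_\nu}$, absolutely convergent on the closed unit polydisc, so they
agree everywhere by the identity theorem.
\end{proof}

Our last example is a wild quiver.

\begin{example}
Let $Q$ be $1\rightrightarrows2\to3$ and $\tau=(6,9,1)$. Let $Y$ be the
exceptional representation of dimension vector $(2,3,0)$, and $X$ the simple
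representation at $3$. Then $\dim\Ext(Y,X)=3$, and the universal extension
$0\to X\to T\to Y^3\to0$ is exceptional of dimension vector $\tau$. Write a
point of $\Rep(\tau)$ as $(A,B,C)\in M(9,6)^2\oplus M(1,9)$. The relative
invariants
\[
 f_1=\det\begin{pmatrix}A&B&0\\0&A&B\end{pmatrix},\qquad
 f_2=\det\begin{pmatrix}A&B\\CA&0\\CB&0\\0&CA\end{pmatrix}
\]
have degrees $18$ and $15$, and weights $(3,-2,0)$ and $(2,-1,-3)$.

The reflections at the source and at the sink both increase $\tau$. In step
$2^\circ$ we reflect at the vertices $2,1,2,1,2$:
\[
 (6,9,1)\to(6,4,1)\to(2,4,1)\to(2,1,1)\to(0,1,1)\to(0,0,1).
\]
This gives $\gamma_t=(t-1,t,0)$ and
$\Phi(\tau)=\{\gamma_1,\gamma_2,\gamma_3^*,\gamma_4^*,\gamma_5^*\}$. So
$b_{\um}(\us)$ is the product of the fifteen factors
$[L_\gamma(\us)+i]_{L_\gamma(\um)}$ listed in the table.
\[
\begin{array}{c|ccccc}
 \gamma&(0,1,0)&(1,2,0)&(16,24,3)&(9,14,2)&(2,4,1)\\ \hline
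 L_\gamma&2s_1+s_2&s_1&s_2&s_1+2s_2&2s_1+3s_2\\
 i&4,\dots,8&1,\dots,4&1,2,3&5,6&9
\end{array}
\]
In particular
\[
 b_{f_2}(s)=(s+1)\cdots(s+8)\,[2s+5]_2\,[2s+6]_2\,[3s+9]_3 .
\]
This specialization can be checked directly from \eqref{eq:norm}. Rotate $C$
to a multiple of the last coordinate vector, and let $a,b\in\C^6$ be the last
rows of $A,B$. Then $|f_2|=|C|^3\,|a\wedge b|^2\,|\det R|$, where $R$ is an
independent Gaussian matrix of size $8$. Hence $\|f_2^s\|^2$ is a constant
times
\[
 \Gamma(3s+9)\,\Gamma(2s+5)\,\Gamma(2s+6)\prod_{i=1}^8\Gamma(s+i).
\]
\end{example}

\end{document}
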